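\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\dbl}[1]{\langle#1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\op}{\mathrm{op}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\so}[1]{\boldsymbol{\delta}_{#1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\vT}{\mathbf{T}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vC}{\mathbf{C}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\cF}{\mathcal{F}}
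\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\textup{PSPACE}}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Hom}{Hom}

\title[Identities of the weak order]{The equational theory of the weak order is not finitely based and is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the finite basis problem, and determine the complexity of the equational theory, for permutohedra, Tamari lattices, and weak orders on finite Coxeter groups. We prove that
\begin{itemize}
\item[---] the identities of all permutohedra have no finite basis, and not even a basis in finitely many variables; the same holds for Tamari lattices;
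\item[---] both equational theories are \PSPACE-complete;
\item[---] a nontrivial lattice identity holds in the weak order on every finite Coxeter group;
\item[---] for any class of finite Coxeter groups, the lattice (resp., ortholattice) identities of the weak orders are finitely based if{f} the irreducible components have bounded rank. In the unbounded case the equational theory is \PSPACE-complete.
\end{itemize}
The two negative results hold for every lattice variety between those generated by the Tamari lattices and by all finite weak orders.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The permutations of $n$ letters, ordered by containment of their inversion sets, form a lattice, the \emph{permutohedron} $\sP(n)$ (Guilbaud and Rosenstiehl~\cite{GR}). It contains the Tamari lattice $\sA(n)$, and it belongs to two larger families of ortholattices. One consists of the weak orders on finite Coxeter groups, or \emph{Coxeter lattices}. The other consists of the extended permutohedra of Santocanale and Wehrung~\cite{SW14}, whose paper ends with questions about the lattice and ortholattice identities that hold throughout such families.

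Much of what is known about those identities is due to the same authors. In~\cite{SW13} they construct an infinite family of identities valid in all Tamari lattices. In~\cite{SW18} they find a nontrivial identity valid in all permutohedra, and they prove that the equational theories of permutohedra and of Tamari lattices are decidable, by a reduction to B\"uchi's theorem on monadic second-order logic. This leaves open whether these theories can be finitely axiomatized, how hard they are to decide, and what happens for other Coxeter groups or in the presence of the orthocomplementation.

The present paper answers all of these questions. We prove that \emph{the identities of permutohedra cannot be axiomatized with finitely many variables} (Theorem~\ref{T:NFB}) and that \emph{deciding them is \PSPACE-complete} (Theorems~\ref{T:Upper} and~\ref{T:Hard}). The same holds for Tamari lattices. We also prove that \emph{all finite Coxeter lattices satisfy a common nontrivial identity} (Corollary~\ref{C:Proper}), although those of type~D do not satisfy all the identities of permutohedra (Example~\ref{Ex:D5}). The outcome is a dichotomy for arbitrary classes of finite Coxeter groups, in both signatures (Theorem~\ref{T:Main}).

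The obstruction to a finite basis is a long cycle. We attach a finite lattice to every finite graph. The lattice of a path satisfies all identities of Tamari lattices (Section~\ref{S:Doubling}), whereas the lattice of a cycle of length at least four does not (Section~\ref{S:Cycles}), and a few elements cannot tell a long cycle from a path. Section~\ref{S:Transfer} gives a translation of identities, computable in polynomial time, that reduces the equational theory of Tamari lattices to that of any class of Coxeter lattices with irreducible components of unbounded rank. This translation carries both negative results from Tamari lattices to Coxeter lattices. It also gives a short new proof that permutohedra satisfy a nontrivial identity.

The idea of witnessing the failure of an identity by two systems of nested subdivisions, called a \emph{score}, comes from~\cite{SW18}. In Section~\ref{S:Scores} we recast it in terms of filtrations of modules, using Mizuno's description of the weak order~\cite{Miz}. This covers type~D and the orthocomplementation, and it gives the upper bound on complexity. The lower bound is proved in Section~\ref{S:Hard}.

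\section{Basic concepts and notation}\label{S:Basic}

We set $\NN=\set{0,1,\dots}$ and $[n]=\set{1,\dots,n}$. Identities are written in the form $p\leq q$, and terms are encoded as formulas, that is, as trees. For a variety~$\vV$, we denote by $\vV^{(k)}$ the variety defined by the identities of~$\vV$ with at most~$k$ variables. An algebra belongs to $\vV^{(k)}$ if{f} all its $k$-generated subalgebras belong to~$\vV$. If~$\vV$ is finitely based, then $\vV=\vV^{(k)}$ for some~$k$.

For a poset~$E$, set $\so{E}=\setm{(a,b)\in E\times E}{a<b}$. A subset of~$\so{E}$ is \emph{clopen} if it is transitive and so is its complement in~$\so{E}$. The clopen subsets of $\so{[n]}$ form the ortholattice $\sP(n)$, where $\bx^\perp=\so{[n]}\setminus\bx$.

For a chain~$C$ and $U\subseteq C$, let $\sA_U(C)$ consist of all transitive $\bx\subseteq\so{C}$ such that, whenever $a<c<b$ and $(a,b)\in\bx$,
\[
 c\in U\ \Rightarrow\ (a,c)\in\bx\,,\qquad c\notin U\ \Rightarrow\ (c,b)\in\bx\,.
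\]
In this lattice, the meet is the intersection and the join is the transitive closure of the union. For finite~$C$ these are the Cambrian lattices of type~A of Reading~\cite{Rea06}, and $\sA(C)=\sA_C(C)$ is the \emph{Tamari lattice}. Observe that $\sA_\es(C)\cong\sA(C^\op)$. Every $\sA_U([n])$ is a sublattice of~$\sP(n)$, and~$\sP(n)$ is a subdirect product of these lattices \cite[Sections~5 and~6]{SW13}.

We denote by $\vT$, $\vP$, $\vD$, $\vC$ the lattice varieties generated, respectively, by the finite Tamari lattices, the permutohedra, the Coxeter lattices of type~D, and all finite Coxeter lattices. The last three classes also generate ortholattice varieties $\vP^\perp$, $\vD^\perp$, $\vC^\perp$, the orthocomplementation being the complementation of inversion sets. We refer to~\cite{BB} for Coxeter groups. The projection onto a standard parabolic subgroup, which restricts inversion sets, is a surjective lattice homomorphism (see~\cite{Rea04}), and it clearly preserves orthocomplements. Hence $\vT\subseteq\vP\subseteq\vD\subseteq\vC$. The Coxeter lattice of type~$B_n$ is the sub-ortholattice of~$\sP(2n)$ fixed by the diagram automorphism.

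Restriction to an interval~$I$ of~$C$ is a lattice homomorphism $\sA(C)\to\sA(I)$. Thus $\sA(\NN)\in\vT$. Also, if $p\leq q$ fails in~$\vT$, then $(0,N)\in p(\vec\bx)\setminus q(\vec\bx)$ for some~$N$ and some assignment~$\vec\bx$ in $\sA([0,N])$. If $0=n_0<n_1<\cdots$, there is a lattice embedding
\begin{equation}\label{Eq:Glue}
 \prod_{j\in\NN}\sA([n_j,n_{j+1}])\hookrightarrow\sA(\NN)\,,
\end{equation}
which sends $(\bx_j)$ to the transitive closure of $\bigcup_j\bx_j$. A pair lies in this closure if{f}, after it is cut at the points~$n_j$, each part lies in the corresponding~$\bx_j$.

Algebras and modules will be finite-dimensional over the two-element field. A \emph{torsion class} is a class of modules closed under quotients and extensions. The torsion classes over an algebra~$\Lambda$ form a lattice $\tors\Lambda$. Set $\cF(\bx)=\setm{Y}{\Hom(X,Y)=0\text{ for all }X\in\bx}$, and let $\Filt\mathcal{X}$ be the class of modules having a filtration with factors in~$\mathcal{X}$. The following rules are standard:
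\begin{equation}\label{Eq:Tors}
\begin{aligned}
 \bx\wedge\by&=\bx\cap\by\,,&\cF(\bx\wedge\by)&=\Filt(\cF(\bx)\cup\cF(\by))\,,\\
 \bx\vee\by&=\Filt(\bx\cup\by)\,,\quad&\cF(\bx\vee\by)&=\cF(\bx)\cap\cF(\by)\,.
\end{aligned}
\end{equation}
A \emph{brick} is a nonzero module whose nonzero endomorphisms are invertible.

\begin{lemma}\label{L:Brick}
If $\bx\nleq\by$ in $\tors\Lambda$, then $\bx\cap\cF(\by)$ contains a brick.
\end{lemma}

\begin{proof}
The quotient of a module in $\bx\setminus\by$ by its largest submodule in~$\by$ is a nonzero member of $\bx\cap\cF(\by)$. This class is closed under images of endomorphisms, so a nonzero member of least dimension is a brick.
\end{proof}

Let $\Lambda_N$ be the path algebra of $1\to2\to\cdots\to N$. Its indecomposable modules are the uniserial modules $M(a,b)$ with support $\set{a+1,\dots,b}$, where $0\leq a<b\leq N$. Filtrations of $M(a,b)$ correspond to subdivisions of $[a,b]$, and
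\begin{equation}\label{Eq:Hom}
 \Hom(M(a,b),M(c,d))\neq0\quad\text{if{f}}\quad c\leq a<d\leq b\,.
\end{equation}
Identifying $M(a,b)$ with $(a,b)$ gives $\tors\Lambda_N\cong\sA([0,N])$; see Thomas~\cite{Tho}.

A module over the \emph{preprojective algebra} $\Pi(\Delta)$ of a simply laced Dynkin diagram~$\Delta$ consists of a vector space at each vertex and a linear map in each direction along each edge, such that at each vertex the round trips of length two add up to zero.

\begin{theorem}[Mizuno; Iyama, Reading, Reiten, and Thomas]\label{T:Mizuno}
The lattice $\tors\Pi(\Delta)$ is isomorphic to the Coxeter lattice of type~$\Delta$. The dimension vector of every brick over~$\Pi(\Delta)$ is a positive root.
\end{theorem}

The first statement is \cite[Theorem~2.30]{Miz}; see~\cite{IRRT} for arbitrary fields. The second follows from \cite[Theorem~1.2]{IRRT}: bricks are $2$-spherical, so their dimension vectors have norm~$2$. In types~A and~D, a brick thus has dimension at most~$2$ at every vertex, and at most~$1$ at every leaf of~$\Delta$.

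\section{Doubling within the Tamari variety}\label{S:Doubling}

For an upper subset~$H$ of a lattice~$L$, we set
\[
 L\dbl{H}=\setm{(x,e)\in L\times\set{0,1}}{x\in H\Rightarrow e=1}\,.
\]
This is Day's doubling~\cite{Day} of the lower subset $L\setminus H$. Meets are computed componentwise. So are joins, except that the second component is raised to~$1$ when the first one falls in~$H$.

Given an assignment in $L\dbl{H}$, call a term \emph{low} or \emph{high} according to whether the second component of its value is~$0$ or~$1$. A term is \emph{critical} if it is high and it is the join of two low terms. An element $\bx\in\sA(\NN)$ is \emph{finitary} if $\setm{b}{(a,b)\in\bx}$ is finite for every~$a$.

\begin{lemma}\label{L:Ray}
Let $L\in\vT$. Suppose that for every assignment in $L\dbl{H}$ and every finite set~$\Theta$ of terms closed under subterms, there is an assignment~$\vec\bx$ in $\sA(\NN)$ such that $t(\vec\bx)$ is finitary for every low $t\in\Theta$ and for no critical $t\in\Theta$. Then $L\dbl{H}\in\vT$.
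\end{lemma}

\begin{proof}
Let $p\leq q$ hold in~$\vT$ and fix an assignment in $L\dbl{H}$. The inequality holds on first components, so we need only prove that if~$p$ is high, then so is~$q$. Let~$\Theta$ consist of the subterms of~$p$ and~$q$, and choose~$\vec\bx$ accordingly. There is $\ell\in\NN$ such that for each critical $t\in\Theta$, some $a\leq\ell$ satisfies $(a,b)\in t(\vec\bx)$ for all $b>a$.

For $\bx\in\sA(\NN)$ and an initial segment~$R$ of~$\NN$, set
\[
 \bx R=R\cup\setm{b}{(a,b)\in\bx\text{ for some }a\in R}\,.
\]
This is an initial segment, and it is finite if~$R$ is finite and~$\bx$ is finitary. By recording the set~$R$ of all~$b$ related to~$-1$, we identify the elements of $\sA(\set{-1}\cup\NN)$ with the pairs $(\bx,R)$ such that $\bx R=R$. Meets are componentwise, and
\[
 (\bx,R)\vee(\by,S)=\bigl(\bx\vee\by,(\bx\vee\by)(R\cup S)\bigr)\,.
\]
Assign $(\bx_i,\NN)$ to the $i$th variable if it is high, and $(\bx_i,\bx_i[0,\ell])$ if it is low. Write $(t(\vec\bx),R_t)$ for the value of $t\in\Theta$. Every~$R_t$ contains $[0,\ell]$.

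We claim that $R_t$ is finite if~$t$ is low, and $R_t=\NN$ if~$t$ is high. This is proved by induction on~$t$. It is immediate for variables, for meets, and for joins with a high joinand. For a low join it follows from $t(\vec\bx)$ being finitary, and for a critical join from the choice of~$\ell$. Finally, $R_p\subseteq R_q$ because $\sA(\set{-1}\cup\NN)\in\vT$.
\end{proof}

\begin{lemma}\label{L:Filter}
Let~$H$ be an upper subset of~$L$ closed under binary meets. If~$L$ belongs to~$\vT$ \textup{(}resp., $\vT^{(k)}$\textup{)}, then so does $L\dbl{H}$.
\end{lemma}

\begin{proof}
Let $L\in\vT$. We verify the hypothesis of Lemma~\ref{L:Ray}. If~$\Theta$ has no critical term, assign~$\es$ to all variables. Otherwise, let~$\Theta_1$ consist of the terms in~$\Theta$ whose value has its first component in~$H$, and set $\Theta_0=\Theta\setminus\Theta_1$. The critical terms lie in~$\Theta_1$ and the low terms lie in~$\Theta_0$; in particular, both sets are nonempty.

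For each $t\in\Theta_0$, the identity $\bigwedge\Theta_1\leq t$ fails in~$L$. Hence there is an assignment in some $\sA([0,N_t])$ for which $(0,N_t)$ belongs to the value of every term of~$\Theta_1$, but not to the value of~$t$. Glue copies of these assignments by~\eqref{Eq:Glue}, using each one infinitely often. For the resulting assignment, the value of a term of~$\Theta_1$ contains all pairs $(0,b)$. No pair in the value of $t\in\Theta_0$ spans a copy of $[0,N_t]$, so that value is finitary.

For the statement about~$\vT^{(k)}$, observe that any~$k$ elements of $L\dbl{H}$ lie in the sublattice $K\dbl{H\cap K}$, where~$K$ is generated by their first components.
\end{proof}

\begin{definition}
For a finite graph~$\Gamma$ with vertex set~$X$, we set $\sL(\Gamma)=(\Pow X)\dbl{H}$, where~$H$ consists of the subsets of~$X$ that are not cliques. (The empty set and the singletons are cliques.)
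\end{definition}

\begin{proposition}\label{P:Path}
If~$\Gamma$ is a path, then $\sL(\Gamma)\in\vT$.
\end{proposition}

\begin{proof}
Number the vertices $1,\dots,m$ along the path and set $M=2m+4$. For $c\geq1$ and $i\in[m]$, define a \emph{tile} with \emph{label}~$i$ by
\[
 I(c,i)=[cM-r,cM+r]\,,\quad\text{where }
 r=\begin{cases}M-2i-3\,,&\text{if $c$ is even},\\ 2i\,,&\text{if $c$ is odd}.\end{cases}
\]
As $0<r<M$, distinct tiles have distinct left endpoints, and $I(c,i)$ misses $I(c',j)$ if $|c-c'|\geq2$. For even~$c$, the radii of $I(c,i)$ and $I(c\pm1,j)$ add up to $M+2(j-i)-3$, so these tiles meet if{f} $j\geq i+2$. In particular, \emph{two tiles whose labels are equal or adjacent are either concentric or disjoint}.

For $S\subseteq[m]$, let $\psi(S)$ consist of all $(a,b)\in\so{\NN}$ such that~$a$ is the left endpoint of a tile with label in~$S$. Let $\varphi(S)$ consist of those pairs for which, in addition, $b$ lies in that tile. Both maps preserve unions and intersections, and $\varphi(S)\cap\psi(S')=\varphi(S\cap S')$. Every $\psi(S)$ belongs to $\sA(\NN)$. If~$S$ is a clique, then $\varphi(S)$ is transitive by the previous paragraph, so it is a finitary element of $\sA(\NN)$.

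Given an assignment in $\sL(\Gamma)$, define~$\vec\bx$ by replacing $(S,0)$ with $\varphi(S)$ and $(S,1)$ with $\psi(S)$. By induction, if a term~$t$ has value $(S,e)$, then
\[
 \varphi(S)\subseteq t(\vec\bx)\subseteq\psi(S)\,,\qquad\text{and}\quad t(\vec\bx)=\varphi(S)\text{ if }e=0\,.
\]
So $t(\vec\bx)$ is finitary if~$t$ is low. If~$t$ is critical, then~$S$ contains some~$i$ and some $j\geq i+2$. Each of the tiles $I(2,i)$, $I(3,j)$, $I(4,i)$, $I(5,j)$, \dots\ contains the left endpoint of the next one, so by transitivity $t(\vec\bx)$ is not finitary. Now apply Lemma~\ref{L:Ray}.
\end{proof}

Denote by~$C_n$ the cycle on~$[n]$.

\begin{corollary}\label{C:Local}
If $n\geq4$ and $n>2k$, then $\sL(C_n)\in\vT^{(k)}$.
\end{corollary}

\begin{proof}
Cliques have at most two vertices. Hence, given~$k$ elements of $\sL(C_n)$, we can delete a vertex from~$C_n$ to obtain a path~$Y$ such that all those elements lie in the sublattice $\setm{(S,e)}{e=0\Rightarrow S\subseteq Y}$. The map $(S,e)\mapsto(S,(S\cap Y,e))$ embeds that sublattice into $(\Pow[n])\times\sL(Y)$, which belongs to~$\vT$.
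\end{proof}

\section{The cycle identities}\label{S:Cycles}

Fix $n\geq4$ and variables $x_i$ for $i\in[n]$, with indices read modulo~$n$. Set $u_i=x_{i-1}\vee x_{i+1}$ and $u=\bigwedge_iu_i$. For $i,j\in[n]$ and $0\leq l\leq n$, we define terms $g^l_{ij}(y)$, in those variables and one more variable~$y$, by
\begin{align*}
 g^0_{ij}(y)&=\begin{cases}(x_i\vee y)\wedge u_j\,,&\text{if }j=i\pm1\,,\\ x_i\,,&\text{otherwise},\end{cases}\\
 g^l_{ij}(y)&=g^{l-1}_{ij}(y)\vee g^{l-1}_{il}\bigl(g^{l-1}_{ll}(x_l)\vee g^{l-1}_{lj}(y)\bigr)\,.
\end{align*}
The recursion imitates the conversion of an automaton into a regular expression (McNaughton and Yamada~\cite{MY}), with transitivity in the role of the Kleene star. The \emph{cycle identity} is
\begin{equation}\tag{$\gamma_n$}
 u\leq\bigvee_{i\in[n]}\bigl(u\wedge g^n_{i1}(x_1)\bigr)\,.
\end{equation}

\begin{proposition}\label{P:Cycle}
The identity $\gamma_n$ holds in~$\vT$ and fails in $\sL(C_n)$.
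\end{proposition}

\begin{proof}
In $\sL(C_n)$, set $x_i=(\set{i},0)$. Then $u_j=(\set{j-1,j+1},1)$ and $u=(\es,1)$. By induction on~$l$, we get $g^l_{ij}(x_j)=x_i$. Hence the right hand side of~$\gamma_n$ is $(\es,0)$.

Now fix an assignment in $\sA([0,N])$ with $(0,N)\in u$. It suffices to find~$i$ such that $(0,N)\in g^n_{i1}(x_1)$. Define a \emph{walk} as a sequence $(r_0,i_0),\dots,(r_m,i_m)$ in $[0,N]\times[n]$, with $m\geq1$, such that
\[
 i_{s+1}=i_s\pm1\,,\quad(r_s,r_{s+1})\in x_{i_s}\,,\quad(r_s,N)\in u_{i_{s+1}}\,,\qquad\text{for all }s<m\,.
\]
Its \emph{inner labels} are $i_1,\dots,i_{m-1}$.

Every $(r,j)$ with $r>0$ has a predecessor. Indeed, as $(0,N)\in u_j$, there is a subdivision of $[0,N]$ with all its steps in $x_{j-1}\cup x_{j+1}$. Let $(a,b)$ be the step with $a<r\leq b$, and say $(a,b)\in x_i$ with $i=j\pm1$. Then $(a,r)\in x_i$ and $(a,N)\in u_j$. Going backwards from $(N,1)$, we thus find a walk from some $(0,i)$ to $(N,1)$.

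It remains to prove the following statement, by induction on~$l$.

\emph{Let a walk from $(r,i)$ to $(r',j)$ have all its inner labels in~$[l]$, let $y\in\sA([0,N])$, and suppose that either $c=r'$ or $(r',c)\in y$. Then $(r,c)\in g^l_{ij}(y)$.}

If $l=0$, the walk has one step. Then $(r,c)\in x_i\vee y$, and $(r,c)\in u_j$ because $(r,N)\in u_j$. Let $l>0$. If~$l$ is not an inner label, then $(r,c)\in g^{l-1}_{ij}(y)$. Otherwise, let $(a_1,l),\dots,(a_h,l)$ be the inner occurrences of~$l$, in order. The induction hypothesis gives $(a_s,a_{s+1})\in g^{l-1}_{ll}(x_l)$ for $s<h$, and $(a_h,c)\in g^{l-1}_{lj}(y)$. So $(a_1,c)$ belongs to $y'=g^{l-1}_{ll}(x_l)\vee g^{l-1}_{lj}(y)$. One more application, to the walk from $(r,i)$ to $(a_1,l)$, gives $(r,c)\in g^{l-1}_{il}(y')$.
\end{proof}

Corollary~\ref{C:Local} and Proposition~\ref{P:Cycle} already show that~$\vT$ is not finitely based.

\section{From Tamari lattices to Coxeter lattices}\label{S:Transfer}

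Let~$\eps$ be a lattice identity $p\leq q$ in the variables $x_1,\dots,x_m$, and let $w,y,z$ be new variables. Setting $s=p(x_1\wedge z,\dots,x_m\wedge z)$ and $t=q(x_1\wedge z,\dots,x_m\wedge z)$, we form the identity
\begin{equation}\tag{$\eps^*$}
 w\wedge(y\vee s)\leq z\vee\bigl(w\wedge(y\vee t\vee(w\wedge z))\bigr)\,.
\end{equation}

\begin{lemma}\label{L:Star}
If~$\eps$ holds in~$\vT$, then~$\eps^*$ holds in~$\vP$.
\end{lemma}

\begin{proof}
Suppose that~$\eps^*$ fails for an assignment in some $\sA_U([n])$. Denote by~$\lambda$ and~$\rho$ the values of its left and right hand sides, and choose $(a,b)\in\lambda\setminus\rho$ with $b-a$ least possible. Set
\[
 V=\set{a}\cup\setm{c\in U}{a<c<b}\,,\qquad V'=[a,b]\setminus V\,.
\]
If $c\in V\setminus\set{a}$, then $(a,c)\in\lambda$, so $(a,c)\in\rho$ by minimality. Likewise $(d,b)\in\rho$ for all $d\in V'\setminus\set{b}$. As $z\subseteq\rho$ and~$\rho$ is transitive, it follows that
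\begin{equation}\label{Eq:NoUp}
 z\cap(V\times V')=\es\,.
\end{equation}

We claim that every $(c,d)\in s$ with $a\leq c<d\leq b$ belongs to $t\cup(w\cap z)$. Since $s\subseteq z$, there are three cases left by~\eqref{Eq:NoUp}.

If $c\in V'$ and $d\in V$, then $a<c<d<b$, $d\in U$, and $c\notin U$. {}From $(a,b)\in w$ we get $(a,d)\in w$, and then $(c,d)\in w\cap z$.

Let $c,d\in V$. By~\eqref{Eq:NoUp}, a subdivision with steps in~$z$ and endpoints in~$V$ lies entirely in~$V$. Hence $\bx\mapsto\bx\cap\so{V}$ is a lattice homomorphism from $\setm{\bx\in\sA_U([n])}{\bx\subseteq z}$ to $\sA(V)$. As $\sA(V)$ satisfies~$\eps$, we get $s\cap\so{V}\subseteq t$, so $(c,d)\in t$.

The case where $c,d\in V'$ is the same, with $\sA_\es(V')\cong\sA((V')^\op)$ in place of $\sA(V)$. This proves the claim.

Apply the claim to the steps of a subdivision witnessing $(a,b)\in y\vee s$. We obtain $(a,b)\in y\vee t\vee(w\wedge z)$, whence $(a,b)\in\rho$, a contradiction.
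\end{proof}

The second translation is modeled on Huhn's $n$-distributive laws~\cite{Huhn}. Take nine copies $p_i\leq q_i$ of~$\eps$, on disjoint sets of variables not containing~$w$, and form the identity
\begin{equation}\tag{$\eps^\circ$}
 w\wedge\bigvee_{i=1}^9p_i\leq\bigvee_{i=1}^9\Bigl(w\wedge\Bigl(q_i\vee\bigvee_{j\neq i}p_j\Bigr)\Bigr)\,.
\end{equation}

\begin{lemma}\label{L:Circ}
If~$\eps$ holds in~$\vP$, then~$\eps^\circ$ holds in~$\vC$.
\end{lemma}

\begin{proof}
It suffices to consider irreducible Coxeter groups. As~$\eps$ implies~$\eps^\circ$, types~A and~B are settled.

Suppose that the rank is at most~$8$, so every element has at most eight lower covers. If the join $\bigvee_ip_i$ were irredundant, we could choose for each~$i$ a lower cover of it above $\bigvee_{j\neq i}p_j$, and these nine lower covers would be distinct. Hence some~$p_i$ can be omitted from the join, and~$\eps^\circ$ follows.

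Only type~$D_n$ remains. Fix an assignment in $\tors\Pi(D_n)$. By Lemma~\ref{L:Brick}, it suffices to prove that every brick~$M$ in the left hand side belongs to the right hand side. Let~$v$ be a leaf of~$D_n$ whose removal leaves~$A_{n-1}$. By~\eqref{Eq:Tors}, the map $\bx\mapsto\setm{X\in\bx}{X_v=0}$ is a lattice homomorphism to $\tors\Pi(A_{n-1})\cong\sP(n)$. Thus every module in~$p_i$ that vanishes at~$v$ belongs to~$q_i$.

Now~$M$ has a filtration each of whose factors is assigned to some~$p_i$ containing it. As $\dim M_v\leq1$, at most one factor is nonzero at~$v$. So there is an~$i$ such that all factors assigned to~$p_i$ vanish at~$v$, and $M\in w\wedge(q_i\vee\bigvee_{j\neq i}p_j)$.
\end{proof}

\begin{lemma}\label{L:Fail}
Suppose that~$\eps$ fails in a finite lattice~$L$ from~$\vT$ \textup{(}resp., $\vT^{(k)}$\textup{)}. Then each of~$\eps^*$ and~$\eps^\circ$ fails in some finite lattice from~$\vT$ \textup{(}resp., $\vT^{(k)}$\textup{)}.
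\end{lemma}

\begin{proof}
Let $b=p(\vec a)\nleq q(\vec a)$ in~$L$; in particular $b\neq0$.

Let~$H$ be the principal filter of $L\times\set{0,1}$ generated by $(b,1)$. In $(L\times\set{0,1})\dbl{H}$, set $x_i=(a_i,0,0)$, $z=(1,0,0)$, $y=(0,1,0)$, and $w=(0,0,1)$. Then $y\vee s=(b,1,1)$, $y\vee t=(q(\vec a),1,0)$, and $w\wedge z=0$. The two sides of~$\eps^*$ are~$w$ and~$z$, and $w\nleq z$.

Let~$H'$ be the principal filter of~$L^9$ generated by $(b,\dots,b)$. In $L^9\dbl{H'}$, set $w=(0,\dots,0,1)$, and evaluate the $i$th set of variables at~$\vec a$ in the $i$th component, all other components being zero. The two sides of~$\eps^\circ$ are~$w$ and~$0$.

Both lattices belong to the required variety, by Lemma~\ref{L:Filter}.
\end{proof}

Write $\eps^{*\circ}=(\eps^*)^\circ$. The three lemmas above yield the following.

\begin{proposition}\label{P:Transfer}
Let~$\vV$ be a lattice variety with $\vT\subseteq\vV\subseteq\vC$. Then an identity~$\eps$ holds in~$\vT$ if{f} $\eps^{*\circ}$ holds in~$\vV$.
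\end{proposition}

To deal with ortholattices we use the parallel sum $L\parallel L^\op$, as in \cite[Example~7.4]{SW14}. This is the disjoint union of~$L$ and its dual, with a new least and a new largest element. Exchanging the two summands makes it an ortholattice.

\begin{lemma}\label{L:Parallel}
If $L\in\vP$, then $L\parallel L^\op\in\vP^\perp$.
\end{lemma}

\begin{proof}
The construction preserves embeddings and surjective homomorphisms, and it sends a product to a sub-ortholattice of the product of the parallel sums. So we may assume that $L=\sP(m)$ with $m\geq2$. In $\sP(2m-1)$, let~$\bv$ consist of the pairs $(i,j)$ with~$j$ odd, and let~$\bu$ consist of those with~$j$ odd and~$i$ even. Restriction to the odd numbers is an isomorphism $[\bu,\bv]\cong\sP(m)$, and $0<\bu\leq\bv<1$. Every nonempty clopen set contains a pair $(i,i+1)$, whereas $\bv\setminus\bu$ contains none. Hence $\bv\wedge\bu^\perp=0$, and $[\bu,\bv]$ generates a sub-ortholattice isomorphic to $L\parallel L^\op$.
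\end{proof}

\begin{theorem}\label{T:NFB}
Let~$\vV$ be either a lattice variety with $\vT\subseteq\vV\subseteq\vC$, or an ortholattice variety with $\vP^\perp\subseteq\vV\subseteq\vC^\perp$. Then $\vV^{(k)}\setminus\vV$ has a finite member, for every~$k$. In particular, $\vV$ has no basis in finitely many variables.
\end{theorem}

\begin{proof}
Let $n\geq4$ with $n>2k$. By Corollary~\ref{C:Local}, Proposition~\ref{P:Cycle}, and Lemma~\ref{L:Fail}, the identity $\gamma_n^{*\circ}$ fails in a finite lattice $K\in\vT^{(k)}$. It holds in~$\vC$, by Propositions~\ref{P:Cycle} and~\ref{P:Transfer}. In the lattice case, $K$ is therefore as required.

In the ortholattice case, take $K\parallel K^\op$, in which $\gamma_n^{*\circ}$ fails as well. Any~$k$ of its elements lie in $L\parallel L^\op$ for some $k$-generated sublattice~$L$ of~$K$. As $L\in\vT$, Lemma~\ref{L:Parallel} applies.
\end{proof}

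\begin{corollary}\label{C:Proper}
There is a nontrivial lattice identity, for example $\gamma_4^{*\circ}$, that holds in the weak order on every finite Coxeter group.
\end{corollary}

\begin{example}\label{Ex:D5}
The Coxeter lattice of type~$D_5$ does not belong to~$\vP$, so the second translation cannot be dispensed with. Let~$\eps$ be the identity
\[
 (a_1\vee b_1)\wedge(a_2\vee b_2)\leq\bigl((a_1\vee b_1)\wedge(a_1\vee\tilde b_2)\bigr)\vee\bigl((a_2\vee b_2)\wedge(a_2\vee\tilde b_1)\bigr)\,,
\]
where $\tilde b_i=(b_1\vee b_2)\wedge(a_i\vee b_i)$. This is the identity $(\mathrm{Veg}_1)$, proved in~\cite{SW13} to hold in~$\vT$. We show that~$\eps^*$ fails in $\tors\Pi(D_5)$.

Let the edges of~$D_5$ be $13$, $23$, $34$, $45$. Consider the module~$M$ with seven basis vectors, indexed by their vertices, on which the nonzero actions of the arrows are
\[
 m_5\mapsto m_4\mapsto m_3\,,\qquad m_3\mapsto m_i\mapsto m'_3\quad(i=1,2)\,,\qquad m'_3\mapsto m'_4\,.
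\]
Let~$Q$ be its subquotient with basis $m_3,m_1,m_2,m'_3$. For $i\in\set{1,2}$, let~$b_i$ be generated by the simple module at~$i$, and let~$a_i$ be generated by the two-dimensional module with top at~$3$ and socle at $3-i$. Then~$Q$ belongs to the left hand side of~$\eps$. Also $\tilde b_i=b_i$, and the right hand side is $a_1\vee a_2$. It does not contain~$Q$, because the generators of~$a_1$ and~$a_2$ have no nonzero map to the quotient of~$Q$ by its socle.

Let~$z$ and~$y$ consist of the modules supported on $\set{1,2,3}$ and on $\set{4,5}$, respectively, and let~$w$ consist of the modules whose top is supported at~$5$. Then $Q\in s\setminus t$, $w\wedge z=0$, and $M\in w\wedge(y\vee s)$. No nonzero submodule of~$M$ lies in~$z$, and the only one in~$w$ is~$M$. So if~$M$ belonged to the right hand side of~$\eps^*$, it would belong to $y\vee t$. The factors in~$t$ of a filtration witnessing this would filter~$Q$, a contradiction.
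\end{example}

\section{Scores and polynomial space}\label{S:Scores}

In this section, $\Lambda$ is one of the algebras $\Lambda_N$, $\Pi(A_n)$, $\Pi(D_n)$. Meets and joins in terms may have any finite number of arguments. Over preprojective algebras we also allow ortholattice terms. After expressing~$0$ and~$1$ by means of a variable and applying de Morgan's rules, we may assume that~$\perp$ is applied only to variables, and we regard each~$x^\perp$ as a leaf.

Denote by~$D$ the duality on $\Pi(\Delta)$-modules that dualizes each vector space and lets each arrow act by the transpose of the opposite arrow. The orthocomplementation of $\tors\Pi(\Delta)$ is given by
\begin{equation}\label{Eq:Orth}
 \bx^\perp=D\cF(\bx)\,,\quad\text{so that}\quad\cF(\bx^\perp)=D\bx\,.
\end{equation}
Indeed, both $\bx\mapsto\bx^\perp$ and $\bx\mapsto D\cF(\bx)$ are dual automorphisms sending each atom to the only coatom not above it, and an automorphism of the weak order that fixes the atoms is the identity \cite[Section~3.2]{BB}.

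\begin{definition}\label{D:Score}
A \emph{$p$-decomposition} of a nonzero module~$M$ attaches to each node of the term~$p$ a finite list of modules, its \emph{pieces}, as follows. The only piece at the root is~$M$. A meet node hands each of its pieces to all its children. A join node chooses a filtration of each of its pieces, with nonzero factors, and hands each factor to one of its children. A \emph{dual $q$-decomposition} is defined in the same way, with meets and joins interchanged.

Given both, and a variable~$x$, let~$\mathcal{X}_x$ consist of the pieces at the leaves~$x$ of~$p$ and the duals of the pieces at the leaves~$x^\perp$ of~$q$. Let~$\mathcal{Y}_x$ consist of the pieces at the leaves~$x$ of~$q$ and the duals of the pieces at the leaves~$x^\perp$ of~$p$. The two decompositions form a \emph{score} for $p\leq q$ if
\begin{equation}\label{Eq:Score}
 \Hom(X,Y)=0\,,\quad\text{for every variable $x$, all }X\in\mathcal{X}_x\text{ and all }Y\in\mathcal{Y}_x\,.
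\end{equation}
\end{definition}

\begin{lemma}\label{L:Score}
The identity $p\leq q$ fails in $\tors\Lambda$ if{f} it has a score. In that case, it has a score in which~$M$ is a brick and all pieces are indecomposable.
\end{lemma}

\begin{proof}
Fix an assignment~$\vec\bx$. By~\eqref{Eq:Tors}, $M\in p(\vec\bx)$ if{f}~$M$ has a $p$-decomposition in which each piece at a leaf belongs to the value of that leaf. Similarly, $M\in\cF(q(\vec\bx))$ if{f}~$M$ has a dual $q$-decomposition in which each piece at a leaf with value~$\by$ belongs to $\cF(\by)$. By~\eqref{Eq:Orth}, these conditions on the leaves say that $\mathcal{X}_x\subseteq\bx$ and $\mathcal{Y}_x\subseteq\cF(\bx)$, where~$\bx$ is the value of~$x$.

If the identity fails, we thus obtain a score from the brick given by Lemma~\ref{L:Brick}. All classes involved are closed under direct summands, so each filtration can be chosen with indecomposable factors. Conversely, given a score, assign to~$x$ the torsion class generated by~$\mathcal{X}_x$. By~\eqref{Eq:Score} the conditions on the leaves hold, so $0\neq M\in p(\vec\bx)\cap\cF(q(\vec\bx))$.
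\end{proof}

\begin{theorem}\label{T:Upper}
The equational theories of $\vT$, $\vP$, $\vD$, $\vP^\perp$, and~$\vD^\perp$ belong to \PSPACE.
\end{theorem}

\begin{proof}
By Savitch's theorem~\cite{Sav}, it suffices to guess and verify in polynomial space a score over some algebra of the relevant series. We do this by moving along the diagram, without recording its length.

Group the vertices into consecutive \emph{sites}. Each site is a single vertex, except that in type~D the two leaves of the fork make up the first site. Add empty sites at both ends. Every arrow joins two consecutive sites. A \emph{window} consists of three consecutive sites. The \emph{trace} of a score on a window lists, for each node, the pieces that do not vanish on the window, restricted to the window. It also records how they are handed to the children, including the induced filtrations with their zero factors omitted.

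Consider a score as in the second part of Lemma~\ref{L:Score}. The dimension vectors of the pieces at a given node add up to at most that of~$M$, so their total dimension on a window is at most~$6$. As the field is finite, a trace has size polynomial in that of $p\leq q$. The support of each piece is an interval of sites, so the score can be recovered from its traces and their identifications on overlaps.

The algorithm guesses the traces one after the other, each together with an identification with the previous one on their two common sites. It keeps two traces at a time. It checks that each trace obeys the rules for handing down pieces, that the relations of~$\Lambda$ hold at its middle site, and that some trace is nonzero.

Every such sequence glues to a module with a $p$-decomposition and a dual $q$-decomposition. The only point to verify is that the local filtrations of a piece~$X$ come from a filtration of~$X$. Each factor occurs in an interval of windows, and the linear orders on the factors in two consecutive windows agree on their common factors. Two linear orders that agree on the intersection of their domains have a common linear extension. By induction along the diagram, some linear order on all the factors of~$X$ thus extends all the local orders. An initial segment of that order selects a term of the local filtration in every window. These terms agree on overlaps, and they form a submodule of~$X$ because every arrow lies in a window. This gives the filtration.

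It remains to verify~\eqref{Eq:Score}. For each relevant pair $(X,Y)$ such that both modules occur in the current window, consider the families of linear maps $f_v\colon X_v\to Y_v$, indexed by the vertices read so far, that commute with the arrows read so far. Record the set of their restrictions to the current window, each with a bit telling whether the family is nonzero. This set has bounded size. When the pair first occurs, one of the two modules vanishes on all earlier sites, so the set can be computed from the current trace. Afterwards it can be updated from its previous value and the new trace. At the last window in which both modules occur, the recorded families are the restrictions of the homomorphisms $X\to Y$, which vanish on all later sites; we reject if one of them is nonzero. Only polynomially many pairs are tracked at any time.
\end{proof}

\section{A lower bound for the complexity}\label{S:Hard}

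Gopalan, Kolaitis, Maneva, and Papadimitriou \cite[Lemma~3.6]{GKMP} prove that the following problem is \PSPACE-complete: given a $3$-CNF formula~$\chi$ in~$n$ variables and two solutions $\alpha,\omega\in\set{0,1}^n$, can one pass from~$\alpha$ to~$\omega$ through solutions, changing one bit at a time? Fix such an instance.

We use $2n$ Boolean variables $r=(k,i)$, where $k\in\set{0,1}$ and $i\in[n]$, and call them \emph{registers}. Those with first index~$k$ form \emph{bank}~$k$. Let~$\Psi$ be a CNF formula, of polynomial size, saying that the words in both banks satisfy~$\chi$ and differ in at most one place. We write its literals in the form $r=v$. Consider the terms
\begin{align*}
 p&=\bigwedge_r\Bigl(\mathsf{B}_r\vee\bigvee_{v\in\set{0,1}}\bigl(\mathsf{V}_{r,v}\wedge(\mathsf{X}_{r,v,0}\vee\mathsf{X}_{r,v,1})\bigr)\Bigr)\,,\\
 q&=\bigvee_{k\in\set{0,1}}\Bigl(\mathsf{I}_k\wedge\mathsf{O}_k\wedge\mathsf{F}_k\wedge\Bigl(\mathsf{C}_k\vee\bigvee_K\bigwedge_{\ell\in K}\mathsf{Y}_{k,K,\ell}\Bigr)\Bigr)\,,
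\end{align*}
where~$K$ ranges over the clauses of~$\Psi$ and~$\ell$ over the literals of~$K$. The sans serif symbols will be replaced by terms shortly.

Let $M=M(0,N)$ over~$\Lambda_N$. A $p$-decomposition of~$M$ consists, for each register~$r$, of a subdivision of $[0,N]$ into \emph{blocks}. A block is either \emph{blank}~($\mathsf{B}_r$) or has a \emph{value}~$v$ ($\mathsf{V}_{r,v}$). A block of value~$v$ is subdivided into \emph{cells} of value~$v$, each with a \emph{phase} $h\in\set{0,1}$ ($\mathsf{X}_{r,v,h}$). We regard a blank block as a single cell, with neither value nor phase.

A dual $q$-decomposition consists, for each~$k$, of a subdivision of $[0,N]$ into \emph{$k$-periods}. A period is \emph{idle}~($\mathsf{I}_k$), \emph{open}~($\mathsf{O}_k$), \emph{final}~($\mathsf{F}_k$), or \emph{closed}~($\mathsf{C}_k$). For each clause~$K$, each closed $k$-period is subdivided into \emph{$k$-tests}, each carrying a literal of~$K$.

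Say that $(a,b)$ is \emph{current at}~$\tau$ if $a<\tau\leq b$. Say that $(c,d)$ \emph{sees} $(a,b)$ if $(a,b)$ is current at~$d$ but not at~$c$. This is exactly the condition in~\eqref{Eq:Hom}. We impose the following rules.
\begin{itemize}
\item[(R1)] No $k$-period or $k$-test sees a cell of phase $1-k$.
\item[(R2)] No open $k$-period sees a cell of bank $1-k$.
\item[(R3)] No closed or final $k$-period sees a block of bank~$k$.
\item[(R4)] No closed or idle period sees a blank block.
\item[(R5)] No test carrying the literal $r=v$ sees a cell of~$r$ of value $1-v$.
\item[(R6)] No idle period sees a cell of any register $(j,i)$ of value $1-\alpha_i$. No final $k$-period sees a cell of $(k,i)$ of value $1-\omega_i$.
\end{itemize}
These rules forbid a polynomial number of pairs $(\mathsf{S},\mathsf{S}')$, where~$\mathsf{S}$ is a symbol of~$p$ and~$\mathsf{S}'$ is a symbol of~$q$, and every symbol occurs in such a pair. Introduce a lattice variable for each forbidden pair. Replace each symbol of~$p$ by the meet, and each symbol of~$q$ by the join, of the variables of the pairs in which it occurs. By Lemma~\ref{L:Score}, \emph{the resulting identity $p\leq q$ fails in~$\vT$ if{f}, for some~$N$, there is a system of subdivisions obeying \textup{(R1)--(R6)}}.

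\begin{lemma}\label{L:Complete}
If~$\alpha$ is connected to~$\omega$, then such a system exists.
\end{lemma}

\begin{proof}
At time~$0$, both banks hold~$\alpha$ in phase~$0$, and both periods are idle. We perform one move at each of the times $1,\dots,N-1$. To \emph{open}, \emph{close}, or \emph{finalize}~$k$ is to start a new $k$-period of that kind. To \emph{turn to}~$h$ is to start a new cell of phase~$h$ within each current nonblank block. To \emph{write} a word in bank~$k$ is to start new blocks in that bank, with the given values and in phase~$k$. To \emph{erase} a bank is to start blank blocks in it.

First close~$0$, turn to~$1$, and close~$1$. We can pass from $(\alpha,\alpha)$ to $(\omega,\omega)$ through solutions of~$\Psi$, changing one bank at a time. For each change of bank~$k$: turn to~$k$, open~$k$, write the new word, and close~$k$. To finish: turn to~$1$, finalize~$1$, turn to~$0$, open~$0$, erase bank~$0$, finalize~$0$, turn to~$1$, open~$1$, and erase bank~$1$.

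Whenever a closed period ends, the registers satisfy~$\Psi$. For each clause, give that period a single test, carrying a literal true at its end. This ensures~(R5). Whenever a $k$-period ends, all current nonblank cells have phase~$k$, whence~(R1). During an open $k$-period only bank~$k$ changes, and after time~$0$ the blocks of bank~$k$ start only in such periods, whence~(R2) and~(R3). All closed and idle periods end before the first erasure, whence~(R4). The idle periods end while both banks hold~$\alpha$, and a final $k$-period ends while bank~$k$ holds~$\omega$ or is blank, whence~(R6).
\end{proof}

\begin{lemma}\label{L:Sound}
If such a system exists, then~$\alpha$ is connected to~$\omega$.
\end{lemma}

\begin{proof}
Call the right endpoints of the $k$-periods \emph{$k$-events}. We begin with three observations.

(a) \emph{No cell of phase $1-k$ is current at the right endpoint of a $k$-period or $k$-test.} Otherwise, consider the least such endpoint at which the cell is current. The period or test ending there sees the cell, contrary to~(R1).

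(b) \emph{Let $(c,d)$ be a $k$-period. If it is closed or final, then every block of bank~$k$ current at~$d$ is current at~$c$. If it is open, the same holds for the cells of bank $1-k$.} This restates~(R3) and~(R2). In all these cases $c>0$, so~$c$ is a $k$-event.

Call a cell \emph{long} if it is current at some $0$-event and at some $1$-event. The cells current at~$N$ are long, and by~(a) every long cell is blank. Fix a long cell $(a,b)$ with~$a$ least possible. Then

(c) \emph{no cell current at a time $\tau\leq a$ is long.}

Call a $k$-period $T=(c,d)$ \emph{regular} if it is closed or final, $c\leq a$, and some $(1-k)$-event lies strictly between~$c$ and~$d$. By~(b), each register of bank~$k$ then has a block current throughout $[c,d]$. That block is not blank, by~(c). The values of these blocks form a word $w(T)\in\set{0,1}^n$. By~(c) again, no cell is current at both~$c$ and~$d$, so~$T$ sees all cells current at~$d$. Hence, by~(R6),
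\begin{equation}\label{Eq:Final}
 w(T)=\omega\,,\quad\text{for every final regular period }T\,.
\end{equation}

\emph{There is a final regular period.} Let $(a,b)$ belong to bank $1-k$. Consider the $k$-period $T=(c,d)$ and the $(1-k)$-period $T'=(c',d')$ with $c\leq a<d$ and $c'\leq a<d'$. As $(a,b)$ is long, both periods see it. By (R2)--(R4), $T$ is final and~$T'$ is open. By~(b), some cell is current throughout $[c',d']$. By~(c) it is not long, so $[c',d']$ contains no $k$-event. Therefore $c<c'<d'<d$, and~$T$ is regular.

Among the regular periods whose word is a solution of~$\chi$ connected to~$\omega$, choose a period $T=(c,d)$ with~$c$ least possible. Say that~$T$ is a $k$-period, and now let $T'=(c',d')$ be the $(1-k)$-period with $c'\leq c<d'$. As~$T$ is regular, $d'<d$. By~(c), the $k$-event~$c$ is not a $(1-k)$-event, so $c'<c$. By~(c) again, no cell is current at both~$c$ and~$d'$. Hence~$T'$ sees all cells current at~$d'$. In particular, by~(R2), $T'$ is not open.

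Suppose that~$T'$ is final or closed. Then it is regular. It cannot be final, by~\eqref{Eq:Final} and the minimality of~$c$. So it is closed. For a clause~$K$, consider the test $(c'',d'')$ of~$T'$ for~$K$ such that $c''\leq c<d''$. Since $c<d''\leq d'<d$, the cells current at~$d''$ lie in the blocks defining $w(T)$ and $w(T')$. By~(a) they have phase $1-k$, and so, by~(a) again, they are not current at~$c$. Thus the test sees all of them. By~(R5), its literal is true when bank~$k$ holds $w(T)$ and bank $1-k$ holds $w(T')$. As~$K$ is arbitrary, these words satisfy~$\Psi$. So $w(T')$ is a solution connected to~$\omega$, contrary to the minimality of~$c$.

Therefore~$T'$ is idle. As it sees the cells of bank~$k$ current at~$d'$, rule~(R6) gives $w(T)=\alpha$.
\end{proof}

\begin{theorem}\label{T:Hard}
The equational theory of every lattice variety~$\vV$ with $\vT\subseteq\vV\subseteq\vC$ is \PSPACE-hard, already for identities with a bounded number of alternations between meets and joins.
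\end{theorem}

\begin{proof}
Let~$\eps$ be the identity $p\leq q$ constructed above. By Lemmas~\ref{L:Complete} and~\ref{L:Sound} together with Proposition~\ref{P:Transfer}, $\eps^{*\circ}$ holds in~$\vV$ if{f}~$\alpha$ is not connected to~$\omega$. This identity has bounded depth and can be computed in polynomial time, and \PSPACE\ is closed under complements.
\end{proof}

\section{A dichotomy for classes of Coxeter lattices}\label{S:Dichotomy}

Theorems~\ref{T:NFB}, \ref{T:Upper}, and~\ref{T:Hard} show that the equational theory of Tamari lattices has no basis in finitely many variables and is \PSPACE-complete. For Coxeter lattices they give the following classification.

\begin{theorem}\label{T:Main}
Let~$\mathcal{W}$ be a class of finite Coxeter groups, and let~$\vV$ be the variety of lattices \textup{(}resp., ortholattices\textup{)} generated by their weak orders.
\begin{enumerate}
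\item If the irreducible components of the members of~$\mathcal{W}$ have bounded rank, then~$\vV$ is finitely based and its equational theory belongs to \textup{coNP}.
\item Otherwise, $\vV$ has no basis in finitely many variables and its equational theory is \PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The weak order on a product is the product of the weak orders, so we may assume that all members of~$\mathcal{W}$ are irreducible. Every irreducible dihedral group yields a subdirect power of the ortholattice~$\sP(3)$: restrict inversion sets to the two simple roots and one further positive root. Apart from the dihedral groups, there are finitely many irreducible finite Coxeter groups of each rank.

In case~(1), $\vV$ is thus generated by a single finite algebra. A failure of an identity is witnessed by an assignment in that algebra, and~$\vV$ is finitely based because every finite lattice with finitely many additional operations is (McKenzie~\cite{McK}; see also Baker~\cite{Bak}).

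In case~(2), $\mathcal{W}$ contains infinitely many groups of type~A, B, or~D. Use the parabolic projections $B_n\to A_{n-1}$, $D_n\to A_{n-1}$, $A_n\to A_{n-1}$, and $D_n\to D_{n-1}$, together with the embedding of type~B into type~A. They show that~$\vV$ is the join of a finitely generated variety with~$\vP$ or~$\vD$ (resp., $\vP^\perp$ or~$\vD^\perp$). By Theorem~\ref{T:Upper}, its equational theory belongs to \PSPACE. The remaining statements follow from Theorems~\ref{T:NFB} and~\ref{T:Hard}, lattice identities being particular ortholattice identities.
\end{proof}

We return to the extended permutohedra $\Reg(\so{E})$ of~\cite{SW14}. A poset~$E$ is \emph{square-free} if all its closed intervals are chains. By \cite[Theorem~4.3]{SW14}, this holds if{f} the clopen subsets of~$\so{E}$ form a lattice, which is then $\Reg(\so{E})$.

\begin{corollary}\label{C:SqFree}
For a class of finite square-free posets~$E$, the lattice \textup{(}resp., ortholattice\textup{)} identities of all the $\Reg(\so{E})$ are finitely based if{f} the posets have bounded height. In the unbounded case, the equational theory is \PSPACE-complete.
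\end{corollary}

\begin{proof}
Let $a<b$ in~$E$. Restriction to $\so{[a,b]}$ commutes with complementation and with transitive closure, and every clopen subset of $\so{[a,b]}$ is clopen in~$\so{E}$. So restriction is an ortholattice homomorphism from $\Reg(\so{E})$ onto the permutohedron on the chain $[a,b]$. These homomorphisms separate the elements of $\Reg(\so{E})$. Hence the variety in question is generated by those permutohedra, and Theorem~\ref{T:Main} applies.
\end{proof}

\section{Open problems}\label{S:Problems}

A finite basis would have provided a membership test for finite lattices. Theorem~\ref{T:NFB} rules out that route.

\begin{problem}
Is it decidable whether a finite lattice belongs to~$\vT$, or to~$\vP$?
\end{problem}

\begin{problem}
Find a transparent infinite basis for~$\vT$. Do the identities~$\eps^*$, for~$\eps$ valid in~$\vT$, together with their duals and finitely many others, form a basis for~$\vP$?
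\end{problem}

\begin{problem}
Is the variety generated by the bipartition lattices of~\cite{SW14} finitely based? What about the one generated by the extended permutohedra on finite posets of width two?
\end{problem}

\end{document}
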